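\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nil}{\mathscr{N}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Submanifolds and blow-ups of $\partial\bar\partial$-manifolds]
{Double complexes of submanifolds and blow-ups of $\partial\bar\partial$-manifolds}
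\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which indecomposable obstructions to the $\partial\bar\partial$-lemma can appear on a submanifold of a compact $\partial\bar\partial$-manifold, and which can appear on a bimeromorphic model of one. On submanifolds, every zigzag that exists on some compact complex manifold appears. On bimeromorphic models, a zigzag with more than one vertex appears if and only if it avoids the two axes and the bidegree $(1,1)$. The powers of one simply connected $\partial\bar\partial$-manifold suffice for both statements. As corollaries, we list the bidegrees in which the $\partial\bar\partial$-lemma survives all modifications and the Fr\"olicher differentials that a blow-up can create. We also embed every linear Hopf manifold in a simply connected $\partial\bar\partial$-manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
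\tableofcontents

\section{Introduction}

A compact complex manifold is a \emph{$\ddb$-manifold} if the natural map from its Bott--Chern cohomology to its Aeppli cohomology is injective. Equivalently, its Fr\"olicher spectral sequence degenerates at $E_1$ and its de Rham cohomology has a Hodge decomposition \cite{DGMS}. The basic examples are the manifolds bimeromorphic to K\"ahler manifolds. That class is closed under modifications and under passing to submanifolds, and Alessandrini \cite{Al} asked whether modifications also preserve the $\ddb$-lemma.

The blow-up formula of Rao--Yang--Yang \cite{RYY} and its refinements \cite{YY,ASTT,St2} tie the two operations together: a blow-up satisfies the $\ddb$-lemma exactly when the ambient manifold and the center do, and likewise for degeneration at $E_1$. Hence the first property is a bimeromorphic invariant up to dimension three, and the second up to dimension four. In higher dimensions everything depends on what a submanifold of a $\ddb$-manifold can look like, a problem raised in \cite{RYY,ASTT,St1,Me}. Liu--Rao \cite{LR} recently found a surface with $b_1=1$ in a $\ddb$-threefold, and so answered Alessandrini's question negatively. This leaves the following.

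\begin{quest}\label{q1}
Which part of the $\ddb$-lemma passes to submanifolds, and which part passes to bimeromorphic models?
\end{quest}

There is a precise way to break the lemma into parts. The double complex $\A(M)$ of complex-valued forms on a compact complex manifold $M$ is a direct sum of indecomposable complexes, called squares and zigzags \cite{KQ,St1}. A zigzag is determined by its \emph{shape}, the set of bidegrees that it occupies. We call it \emph{proper} if it has at least two vertices. The $\ddb$-lemma says that no proper zigzag occurs on $M$, so it consists of one vanishing condition for each proper shape. In this paper we decide Question \ref{q1} for each of these conditions. All shapes are taken in the quadrant $p,q\ge0$.

\begin{mthm}\label{main}
There is a simply connected compact $\ddb$-manifold $X$ of dimension $12$ such that the following holds for every proper shape $S$.
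\begin{enumerate}[$(i)$]
\item The following conditions are equivalent:
\begin{enumerate}[$(a)$]
\item $(0,0)\notin S$;
\item $S$ occurs on some compact complex manifold;
\item $S$ occurs on a connected closed complex submanifold of a power $X^N$.
\end{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}[$(a)$]
\item every $(p,q)\in S$ satisfies $p\ge1$, $q\ge1$ and $(p,q)\ne(1,1)$;
\item $S$ occurs on a compact complex manifold bimeromorphic to a $\ddb$-manifold;
\item $S$ occurs on the blow-up of a power $X^N$ along a connected smooth center.
\end{enumerate}
\end{enumerate}
In both parts, any finite list of shapes satisfying $(a)$, with repetitions allowed, occurs on a single manifold as in $(c)$.
\end{mthm}

The implications $(c)\Rightarrow(b)$ are trivial, and $(b)\Rightarrow(a)$ follows from Stelzig's work \cite{St1,St2}. The new content is $(a)\Rightarrow(c)$. Its first consequence is that whatever is seen in the double complex of any compact complex manifold is already seen inside a $\ddb$-manifold.

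\begin{cor}\label{universal}
For every connected compact complex manifold $M$ there is a connected closed submanifold $Z\subseteq X^N$ such that, up to squares, $\A(M)$ is a direct summand of $\A(Z)$ and its shift by $(1,1)$ is a direct summand of $\A(\Bl_ZX^N)$.
\end{cor}

We say that the $\ddb$-lemma holds \emph{in bidegree $(p,q)$} if $H^{p,q}_{BC}\to H^{p,q}_A$ is injective.

\begin{cor}\label{bidegree}
The $\ddb$-lemma holds in bidegree $(p,q)$ on every compact complex manifold bimeromorphic to a $\ddb$-manifold if and only if
$$pq=0\qquad\text{or}\qquad p+q\le3.$$
It holds in bidegree $(p,q)$ on every closed submanifold of every $\ddb$-manifold if and only if $p+q\le1$, in which case it holds on all compact complex manifolds.
\end{cor}

Similarly, a single blow-up of a $\ddb$-manifold can have a Fr\"olicher spectral sequence that degenerates arbitrarily late.

\begin{cor}\label{frolicher}
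Let $r\ge1$. There is a compact complex manifold bimeromorphic to a $\ddb$-manifold on which
$$d_r:E_r^{p,q}\longrightarrow E_r^{p+r,\,q-r+1}$$
is nonzero if and only if $p\ge1$, $q\ge r$ and $(p,q)\ne(1,1)$. One can then take a blow-up of a simply connected $\ddb$-manifold along a connected smooth center.
\end{cor}

The centers in Main Theorem \ref{main} are nilmanifolds. The same method applies to a second classical family. A \emph{linear Hopf manifold} is a quotient $(W\setminus\{0\})/\langle C\rangle$, where $C$ is a linear automorphism of a complex vector space $W$ with all eigenvalues of modulus less than one.

\begin{thm}\label{hopf}
Every linear Hopf manifold is a closed submanifold of a simply connected compact $\ddb$-manifold with $h^{p,q}=0$ for $p\ne q$. The same is true of every compact locally conformally K\"ahler manifold with potential of dimension at least three, and in particular of every Vaisman manifold of dimension at least three.
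\end{thm}

We should say what is not proved here. Main Theorem \ref{main} does not give the smallest dimension in which a shape appears, and the manifolds in $(c)$ carry other zigzags besides the prescribed ones. We also cannot answer the following question, which Corollary \ref{universal} suggests, even for Inoue surfaces.

\begin{quest}
Is every compact complex manifold a closed submanifold of a $\ddb$-manifold?
\end{quest}

Two ideas in the proof come from earlier work. Angella--Suwa--Tardini--Tomassini \cite{ASTT} obtained a simply connected $\ddb$-manifold by resolving a finite quotient of the Iwasawa manifold. We apply this device to $Y\times\PP^1$ for three nilmanifolds $Y$, so that $Y$ itself survives as a hypersurface. Bigalke--Rollenske \cite{BR} produced long Fr\"olicher differentials from a chain of structure equations on a nilmanifold, and Stelzig \cite{St3} studied systematically which zigzags occur on compact complex manifolds. We use a chain as well, but have to build it from three types of equation only, since these are the ones available inside $X^N$. For a positive result complementary to ours, see Han--Liu \cite{HL}, who show that $K$-equivalence preserves all zigzag multiplicities.

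Section \ref{pre} recalls zigzags and the blow-up formula, and proves a lemma on resolving cyclic quotients. Main Theorem \ref{main} is proved in Section \ref{proof} and Corollaries \ref{universal}--\ref{frolicher} in Section \ref{app}. Section \ref{examples} contains two low-dimensional examples and the proof of Theorem \ref{hopf}.

\section{Preliminaries}\label{pre}

All double complexes are bounded, are defined over $\C$, and lie in the first quadrant. We often omit the wedge sign.

\subsection{Zigzags}
We use the following results of \cite{KQ,St1}. Every double complex $A$ is a direct sum of squares and zigzags, with uniquely determined multiplicities. A \emph{square} has a basis $u,\partial u,\dbar u,\ddb u$. A \emph{zigzag} has one-dimensional components at the vertices of a staircase path that lies in two consecutive total degrees, and each edge of the path is an isomorphism from the lower to the higher degree. A zigzag with one vertex is a \emph{dot}. A morphism inducing isomorphisms in $\partial$- and $\dbar$-cohomology preserves the multiplicities of zigzags and induces isomorphisms in Bott--Chern and Aeppli cohomology.

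We write $\mult_S(A)$ for the multiplicity of the shape $S$ and put $\mult_S(M)=\mult_S(\A(M))$, which is finite for compact $M$. The shape \emph{occurs} if its multiplicity is positive. Set
$$K^{p,q}(A)=\ker\big(H_{BC}^{p,q}(A)\to H_A^{p,q}(A)\big),\qquad K(A)=\bigoplus_{p,q}K^{p,q}(A),\qquad K(M)=K(\A(M)).$$
Thus $M$ is a $\ddb$-manifold if and only if $K(M)=0$. For $r\ge1$, define shapes
\begin{align*}
\mathsf H_r&=\{(j,r-1-j):0\le j\le r-1\}\cup\{(j,r-j):1\le j\le r\},\\
\mathsf U_r&=\mathsf H_r\cup\{(0,r)\},\\
\mathsf D_r&=\{(j,r-j):0\le j\le r\}\cup\{(j,r+1-j):1\le j\le r\}.
\end{align*}
The shape $\mathsf H_r$ runs from $(0,r-1)$ to $(r,0)$. Both $\mathsf U_r$ and $\mathsf D_r$ run from $(0,r)$ to $(r,0)$, the first through degree $r-1$ and the second through degree $r+1$. Up to the reflection $(p,q)\mapsto(q,p)$, every proper shape is a translate of one of these by some $(s,t)$ with $s,t\ge0$.

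The next formulae are checked on each indecomposable summand; see \cite{St1}. Here $F$ and $\bar F$ are the two Hodge filtrations on the total cohomology $H^\bullet(A)$.

\begin{lem}\label{detect}
Let $A$ be a double complex and $r\ge1$.
\begin{enumerate}[$(i)$]
\item $\mult_{\mathsf H_r+(s,t)}(A)$ is the rank of $d_r:E_r^{s,\,t+r-1}\to E_r^{s+r,\,t}$.
\item $\mult_{\mathsf U_r}(A)=\dim\big(F^rH^r(A)\cap\bar F^rH^r(A)\big)$.
\item $\mult_{\mathsf D_r}(A)=\dim H^r(A)/\big(F^1H^r(A)+\bar F^1H^r(A)\big)$.
\item $\dim K^{p,q}(A)$ is the number of proper zigzags in $A$ that have $(p,q)$ as a vertex in the higher of their two total degrees.
\end{enumerate}
\end{lem}

By $(iv)$ and the K\"unneth formula for Dolbeault cohomology, a product of $\ddb$-manifolds is a $\ddb$-manifold.

\subsection{The blow-up formula}
Let $Z$ be a closed submanifold of codimension $c$ in a compact complex manifold $M$. Stelzig's refinement \cite{St2,St1} of the formula of \cite{RYY} reads
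\begin{equation}\label{blowup}
\mult_S(\Bl_ZM)=\mult_S(M)+\sum_{j=1}^{c-1}\mult_{S-(j,j)}(Z),
\end{equation}
where a term is zero if its shape leaves the first quadrant. The following restrictions are known (cf.\ \cite{St1,St3}).

\begin{lem}\label{necessary}
Let $S$ be a proper shape. If $(0,0)\in S$, then $S$ occurs on no compact complex manifold. If $S$ meets an axis or contains $(1,1)$, then $\mult_S$ is a bimeromorphic invariant.
\end{lem}

\begin{proof}
In a proper zigzag containing $(0,0)$, that vertex is spanned by a function $f$ with $\ddb f=0$ and $df\ne0$. The maximum principle excludes this. Under the hypothesis of the second assertion, each $S-(j,j)$ with $j\ge1$ leaves the quadrant or contains $(0,0)$. So the sum in \eqref{blowup} vanishes, and the weak factorization theorem \cite[Theorem 0.3.1]{AKMW} finishes the proof.
\end{proof}

\subsection{Resolving cyclic quotients}
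Let $f:M'\to M$ be a surjective holomorphic map of connected compact complex manifolds of the same dimension. Bott--Chern cohomology can be computed with currents and $f_*f^*=\deg f$, so
\begin{equation}\label{inj}
f^*:K(M)\longrightarrow K(M')\quad\text{is injective}.
\end{equation}
For the same reason $f^*$ is injective on Dolbeault cohomology.

\begin{lem}\label{kummer}
Let $G$ be a cyclic group of order $2^k$, $k\ge1$, acting faithfully and holomorphically on a connected compact complex manifold $M$. Let $\iota$ be its involution and $R\subset M$ the fixed locus of $\iota$. Assume that $K(M)^G=0$ and that the components of $R$ are projective. Then there is a compact $\ddb$-manifold $\widehat M$ that contains $(M\setminus R)/G$ as an open subset and satisfies $\pi_1(\widehat M)\cong\pi_1(M/G)$.
\end{lem}

\begin{proof}
Every nontrivial subgroup of $G$ contains $\iota$, so $G$ acts freely on $M\setminus R$. Let $\pi:\tilde M\to M$ be the blow-up along $R$ and put $D=\pi^{-1}(R)$. The action lifts to $\tilde M$. The fixed locus of $\iota$ on $\tilde M$ is the divisor $D$, so $M_1=\tilde M/\langle\iota\rangle$ is a manifold. The group $G_1=G/\langle\iota\rangle$ acts faithfully on it.

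No proper zigzag occurs on $R$. Hence $\dim K(\tilde M)=\dim K(M)$ by \eqref{blowup} and Lemma \ref{detect}$(iv)$. By \eqref{inj}, the equivariant map $\pi^*:K(M)\to K(\tilde M)$ is then an isomorphism, and $K(\tilde M)^G=0$. Applying \eqref{inj} to $\tilde M\to M_1$ gives $K(M_1)^{G_1}=0$.

Next we compare fundamental groups. Let $\Pi$ be the group of all lifts of elements of $G$ to the universal cover $M^u$ of $M$. By Armstrong's theorem \cite{Ar}, $\pi_1(M/G)$ is the quotient of $\Pi$ by the subgroup generated by the elements that have a fixed point. The universal cover of $\tilde M$ is the blow-up of $M^u$ along the preimage of $R$. An element of $\Pi$ has a fixed point on this blow-up if and only if it has one on $M^u$, because every automorphism of a projective space has a fixed point. Therefore
$$\pi_1(M_1/G_1)=\pi_1(\tilde M/G)\cong\pi_1(M/G).$$

If $k=1$, take $\widehat M=M_1$. Otherwise choose $h\in G$ with $h^2=\iota$, so that $h$ induces the involution of $G_1$. If $x\in\tilde M$ satisfies $hx=x$ or $hx=\iota x$, then $\iota x=h^2x=x$. So the fixed locus of that involution lies in the image of $D$, whose components are projective. By induction the lemma holds for $(M_1,G_1)$, and the resulting manifold has the required properties.
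\end{proof}

\section{Proof of Main Theorem \ref{main}}\label{proof}

\subsection{The ambient manifold}
Consider the three real-linear maps $\C\to\C$
$$\lambda_1(b)=b,\qquad\lambda_2(b)=\bar b,\qquad\lambda_3(b)=b+\bar b.$$
For $\tau\in\{1,2,3\}$, let $N_\tau$ be $\C^3$ with the group law
$$(a,b,c)\cdot(a',b',c')=(a+a',\ b+b',\ c+c'+\lambda_\tau(b)a').$$
Left translations are holomorphic and $\Gamma=\Z[i]^3$ is a cocompact lattice. So $Y_\tau=\Gamma\backslash N_\tau$ is a compact complex threefold; $Y_1$ is the Iwasawa manifold. With $E=\C/\Z[i]$, each $Y_\tau$ is a holomorphic principal $E$-bundle over $E^2$. The forms $\alpha=da$, $db$ and $\theta=dc-\lambda_\tau(b)\,da$ are a basis of the left-invariant $(1,0)$-forms, and
$$d\theta=\alpha\wedge\beta,\qquad\text{where }\beta=d\lambda_\tau(b).$$
Define a holomorphic group automorphism $g$ of $N_\tau$ by
$$g(a,b,c)=\begin{cases}(ia,\ ib,\ -c),&\tau=1,\\ (ia,\ -ib,\ -c),&\tau=2,\\ (ia,\ -b,\ -ic),&\tau=3.\end{cases}$$
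It preserves $\Gamma$ and generates a group $G\cong\Z/4$ acting on $Y_\tau$. We write $\Lambda(Y)$ for the double complex of left-invariant forms on a complex nilmanifold $Y$.

\begin{lem}\label{invariants}
For each $\tau$, the complex $\Lambda(Y_\tau)^G$ is a direct sum of one square and dots.
\end{lem}

\begin{proof}
Let $\tau=1$ or $2$. Then $\beta$ has pure type, and $\Lambda(Y_\tau)=P\otimes\bar P$ for the exterior algebra $P$ on $\alpha,\beta,\theta$. The eigenvalues of $g^*$ on these generators are $i,i,-1$. If $P_\zeta$ denotes the $\zeta$-eigenspace, then
$$\Lambda(Y_\tau)^G=\bigoplus_{\zeta^4=1}P_\zeta\otimes\overline{P_\zeta}.$$
The only monomial of $P$ that is not closed is $\theta$. So $d$ vanishes on $P_\zeta$ for $\zeta\ne-1$, while $P_{-1}$ is the single arrow $\theta\mapsto\alpha\beta$. Of this arrow and its conjugate, one is horizontal and the other vertical. Their tensor product is a square.

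Let $\tau=3$, so that $\beta=db+d\bar b$ is real. The eigenvalues of $g^*$ on $\alpha,\theta,db$ are $i,-i,-1$. Let $Q=Q^0\oplus Q^1\oplus Q^2$ be the exterior algebra on $\alpha,\theta$. Then $\Lambda(Y_3)$ is the direct sum of the $G$-stable subcomplexes
$$Q^j\otimes\overline{Q^k}\otimes{\textstyle\bigwedge}(db,d\bar b),\qquad0\le j,k\le2.$$
If $j+k$ is odd, all eigenvalues are $\pm i$ and there are no invariants. If $j$ and $k$ are both even, the differential is zero. For $j=k=1$, put $u_\pm=\alpha\bar\theta\pm\theta\bar\alpha$. One computes
$$d(\theta\bar\theta)=-u_+\beta,\qquad du_+=-2\alpha\bar\alpha\beta,\qquad du_-=0.$$
The invariants form a space of dimension eight. It is the direct sum of the square spanned by
$$\theta\bar\theta,\qquad u_+db,\qquad u_+d\bar b,\qquad\alpha\bar\alpha\,db\,d\bar b$$
and the four dots spanned by $\alpha\bar\alpha$, $u_-db$, $u_-d\bar b$ and $\theta\bar\theta\,db\,d\bar b$.
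\end{proof}

\begin{prop}\label{fourfolds}
Each $Y_\tau$ is a smooth hypersurface in a simply connected compact $\ddb$-fourfold $X_\tau$.
\end{prop}

\begin{proof}
Let $G$ act on $M=Y_\tau\times\PP^1$ by $g(y,t)=(gy,it)$. The inclusion $\Lambda(Y_\tau)\subset\A(Y_\tau)$ induces an isomorphism in Dolbeault cohomology; this holds for every nilmanifold with a rational complex structure \cite{CF}, see also \cite{CFGU}. Let $\omega$ be the Fubini--Study form. By the K\"unneth formula and conjugation, the equivariant inclusion
$$\Lambda(Y_\tau)\oplus\Lambda(Y_\tau)\wedge\omega\ \subset\ \A(M)$$
induces isomorphisms in $\dbar$- and $\partial$-cohomology, hence on $K$. Taking $G$-invariants is exact and $\omega$ is invariant. So $K(M)^G=0$ by Lemma \ref{invariants}.

The involution $g^2$ acts on the invariant $(1,0)$-forms of $Y_\tau$ with eigenvalues $-1,-1,1$. Its fixed locus on $M$ is therefore a disjoint union of compact curves in $Y_\tau\times\{0,\infty\}$. Lemma \ref{kummer} gives a $\ddb$-fourfold $X_\tau=\widehat M$. The hypersurface $Y_\tau\times\{1\}$ is disjoint from its three translates under $G$, so it embeds in $X_\tau$.

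Finally, $\Gamma\rtimes G$ acts on the universal cover $N_\tau\times\PP^1$. For $\gamma\in\Gamma$, the element $\gamma g$ acts on $N_\tau=\C^3$ by an affine map whose linear part is triangular with no diagonal entry equal to $1$. It thus has a fixed point on $N_\tau\times\PP^1$. These elements generate $\Gamma\rtimes G$. By Armstrong's theorem $M/G$ is simply connected, and so is $X_\tau$.
\end{proof}

From now on,
$$X=X_1\times X_2\times X_3.$$
This is a simply connected compact $\ddb$-manifold of dimension $12$.

\subsection{A class of submanifolds}
Fix $m\ge1$ and $s\ge0$. For $1\le j\le s$, choose a \emph{type} $\tau_j\in\{1,2,3\}$ and complex-linear forms $A_j,B_j$ on $\C^m$ with coefficients in $\Z[i]$. Give $\C^m\times\C^s$ the group law
$$(z,c)\cdot(z',c')=\Big(z+z',\ \big(c_j+c_j'+\lambda_{\tau_j}(B_j(z))\,A_j(z')\big)_j\Big),$$
and let $Z$ be its left quotient by $\Z[i]^{m+s}$. Then $\Lambda(Z)$ is the exterior algebra on $(1,0)$-forms $dz_1,\dots,dz_m,\theta_1,\dots,\theta_s$ and their conjugates, with
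\begin{equation}\label{structure}
d\theta_j=\begin{cases}dA_j\wedge dB_j,&\tau_j=1,\\ dA_j\wedge d\bar B_j,&\tau_j=2,\\ dA_j\wedge(dB_j+d\bar B_j),&\tau_j=3.\end{cases}
\end{equation}
Let $\Nil$ be the class of all these nilmanifolds. It contains $E$ and the $Y_\tau$, and it is closed under products. We give \emph{weight} one to $dz_k,d\bar z_k$ and weight two to $\theta_j,\bar\theta_j$. The differentials preserve weight, so each weight space is a direct summand of $\Lambda(Z)$.

\begin{lem}\label{embed}
Every $Z\in\Nil$ is a closed submanifold of codimension at least two in a power of $X$, and $\Lambda(Z)$ is a direct summand of $\A(Z)$.
\end{lem}

\begin{proof}
The map $(z,c)\mapsto\big(z,(A_j(z),B_j(z),c_j)_j\big)$ is an injective holomorphic homomorphism into $\C^m\times\prod_jN_{\tau_j}$. The preimage of the lattice of Gaussian points is exactly $\Z[i]^{m+s}$. It therefore induces an embedding
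$$Z\hookrightarrow E^m\times Y_{\tau_1}\times\dots\times Y_{\tau_s}.$$
The curve $E$ is a fiber of $Y_1\to E^2$. So every factor embeds in $X$ by Proposition \ref{fourfolds}, and $Z$ embeds in $X^{m+s}$ with codimension $11(m+s)$.

For the second assertion we use the standard averaging map \cite{Be}. Write a form in a left-invariant coframe and replace each coefficient by its mean for the Haar measure on $Z$. The derivative of a function along a left-invariant vector field has mean zero. Hence this projection $\A(Z)\to\Lambda(Z)$ commutes with $d$. It also preserves bidegrees.
\end{proof}

Call a shape \emph{available} if it occurs in $\Lambda(Z)$ for some $Z\in\Nil$. The heart of the proof is the following statement.

\begin{prop}\label{key}
Every shape that does not contain $(0,0)$ is available. Any finite list of such shapes, with repetitions allowed, occurs in $\Lambda(Z)$ for a single $Z\in\Nil$.
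\end{prop}

We first treat the shapes closest to the origin.

\begin{lem}\label{short}
The shapes $\mathsf H_1+(1,0)$, $\mathsf H_1+(0,1)$ and $\mathsf U_1+(1,0)$ are available.
\end{lem}

\begin{proof}
The weight two part of $\Lambda(Y_\tau)$ is spanned by $\theta$, $\bar\theta$ and the constant $2$-forms on $E^2$. The nonzero pure-type components of $d\theta$ and $d\bar\theta$ are linearly independent. So $\theta$ and $\bar\theta$ each generate a zigzag that is a direct summand. The three shapes are generated by $\theta$ on $Y_1$, by $\bar\theta$ on $Y_2$ and by $\theta$ on $Y_3$, respectively.
\end{proof}

\subsection{Zigzags of odd length}

\begin{lem}\label{down}
The shape $\mathsf D_r$ is available for every $r\ge1$.
\end{lem}

\begin{proof}
Let $T\in\Nil$ be the Kodaira surface given by $m=s=1$ and $d\theta=dz\wedge d\bar z$. The weight two part $W$ of $\Lambda(T)$ is spanned by $\theta,\bar\theta,dz\,d\bar z$. Its total cohomology is spanned by $\theta+\bar\theta$. The complex $W^{\otimes r}$ is a direct summand of $\Lambda(T^r)$, and $H^r(W^{\otimes r})$ is spanned by the class of
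$$(\theta_1+\bar\theta_1)\wedge\dots\wedge(\theta_r+\bar\theta_r).$$
This class has no other representative in $W^{\otimes r}$, which vanishes in degree $r-1$. The displayed form has nonzero components of types $(0,r)$ and $(r,0)$. Thus $F^1$ and $\bar F^1$ vanish on $H^r(W^{\otimes r})$, and Lemma \ref{detect}$(iii)$ applies.
\end{proof}

\begin{lem}\label{up}
The shape $\mathsf U_r$ is available for every $r\ge2$.
\end{lem}

\begin{proof}
Take $m=s=r$ and the equations of type $3$
$$d\theta_j=dz_{j+1}\wedge(dz_j+d\bar z_j),\qquad j\in\Z/r.$$
Write $dz_j=x_j+iy_j$ with real $1$-forms $x_j,y_j$. The differential lowers the number of factors $\theta_j,\bar\theta_j$ by one. So a form in the exterior algebra on the $x_j,y_j$ is exact in $\Lambda(Z)$ if and only if it lies in the ideal generated by the $d\theta_j$ and $d\bar\theta_j$. This ideal is
$$I=(x_{j+1}x_j,\ y_{j+1}x_j\ :\ j\in\Z/r).$$
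A product $w_1\cdots w_r$ with $w_j\in\{x_j,y_j\}$ lies in $I$ as soon as one of its factors is an $x_j$. The product $y_1\cdots y_r$ does not lie in $I$. Hence
$$[dz_1\cdots dz_r]=i^r[y_1\cdots y_r]=(-1)^r[d\bar z_1\cdots d\bar z_r]\ne0$$
in $H^r(\Lambda(Z))$. This class lies in $F^r\cap\bar F^r$, and Lemma \ref{detect}$(ii)$ applies.
\end{proof}

\subsection{Zigzags of even length}
For $\mathsf H_r$ we need an exact holomorphic $r$-form all of whose primitives have a component of type $(0,r-1)$. The equations below trade the holomorphic factors of a monomial for antiholomorphic ones, one at a time. An additional factor $dt_j$ records the stage that has been reached and forces the trades to be made in order.

\begin{lem}\label{even}
The shape $\mathsf H_r$ is available for every $r\ge2$.
\end{lem}

\begin{proof}
Put $\ell=r-1$. Use coordinates $t_j,u_j,v_j$, $1\le j\le\ell$, on $\C^{3\ell}$, and set $t_{\ell+1}=0$. For each $j$ we impose the three equations \eqref{structure} whose data $(\tau,A,B)$ are
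$$(3,\ t_j,\ u_j+v_j),\qquad(3,\ t_j,\ i(u_j-v_j)),\qquad(2,\ v_j,\ t_j-t_{j+1}).$$
Let $Z\in\Nil$ be the resulting manifold, and call the corresponding $(1,0)$-forms $\theta_j,\theta_j',\theta_j''$. Put
$$\varphi_j=\tfrac12(\theta_j-i\theta_j'),\qquad\varphi_j'=\tfrac12(\theta_j+i\theta_j'),\qquad\psi_j=\overline{\theta_j''}.$$
Then $\varphi_j,\varphi_j'$ have type $(1,0)$, the form $\psi_j$ has type $(0,1)$, and
\begin{equation}\label{chain}
d\varphi_j=dt_j\,(du_j+d\bar v_j),\qquad d\varphi_j'=dt_j\,(d\bar u_j+dv_j),\qquad d\psi_j=d\bar v_j\,(dt_j-dt_{j+1}).
\end{equation}
The subalgebra $P$ generated by all $dt_j,du_j,d\bar v_j,\varphi_j,\psi_j$ is a double subcomplex. By \eqref{chain}, so is the ideal generated by the remaining generators
$$d\bar t_j,\quad d\bar u_j,\quad dv_j,\quad\bar\varphi_j,\quad\bar\psi_j,\quad\varphi_j',\quad\bar\varphi_j'.$$
Thus $P$ is a direct summand of $\Lambda(Z)$.

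Grade $P$ by the free abelian group on $e_0,\dots,e_\ell$. Every $dt_j$ has degree $e_0$, the forms $du_j,d\bar v_j$ have degree $e_j$, and $\varphi_j,\psi_j$ have degree $e_0+e_j$. The differentials preserve this grading. The summand $P'$ of degree $e_0+\dots+e_\ell$ has as a basis the monomials
$$dt_k\prod_{h=1}^{\ell}w_h\quad\text{in total degree }r,\qquad\qquad\varphi_j\prod_{h\ne j}w_h,\quad\psi_j\prod_{h\ne j}w_h\quad\text{in total degree }r-1,$$
where $1\le j,k\le\ell$ and $w_h\in\{du_h,d\bar v_h\}$. By \eqref{chain}, the monomial $dt_k\prod_hw_h$ appears in the differentials of the following basis elements and of no others:
\begin{itemize}
\item $\varphi_k\prod_{h\ne k}w_h$;
\item $\psi_k\prod_{h\ne k}w_h$, provided that $w_k=d\bar v_k$;
\item $\psi_{k-1}\prod_{h\ne k-1}w_h$, provided that $k\ge2$ and $w_{k-1}=d\bar v_{k-1}$.
\end{itemize}
For $1\le j\le\ell$, put $\rho_j=d\bar v_1\cdots d\bar v_{j-1}\,du_{j+1}\cdots du_\ell$ and
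$$\sigma_j=dt_j\,du_j\,\rho_j,\qquad\sigma_j'=dt_j\,d\bar v_j\,\rho_j.$$
With $\sigma_{\ell+1}=0$, we have
\begin{equation}\label{path}
d(\varphi_j\rho_j)=\sigma_j+\sigma_j',\qquad d(\psi_j\rho_j)=-\sigma_j'\pm\sigma_{j+1}.
\end{equation}
The list above shows that no other basis element of $P'$ has a $\sigma_j$ or a $\sigma_j'$ in its differential. So the $4\ell$ monomials $\sigma_j,\sigma_j',\varphi_j\rho_j,\psi_j\rho_j$ span a direct summand $P''$ of $P'$.

By \eqref{path}, $d$ maps the degree $r-1$ part of $P''$ isomorphically onto the degree $r$ part. In the unique primitive of $\sigma_1$, each $\varphi_j\rho_j$ and each $\psi_j\rho_j$ has coefficient $\pm1$. Now $\sigma_1$ has type $(r,0)$ and $\psi_\ell\rho_\ell$ has type $(0,r-1)$. Hence $\sigma_1$ lies in $d(F^0P'')$ but not in $d(F^1P'')$. This means that its class is nonzero in $E_r^{r,0}(P'')$ and zero in $E_{r+1}^{r,0}(P'')$. So $d_r:E_r^{0,r-1}\to E_r^{r,0}$ is nonzero, and Lemma \ref{detect}$(i)$ applies.
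\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{key}]
By conjugation, the reflection of an available shape is available. So are its translates by $(1,0)$ and $(0,1)$, because $\Lambda(Z\times E)=\Lambda(Z)\otimes\Lambda(E)$ and $\Lambda(E)$ consists of four dots. In particular all dots are available.

Lemmas \ref{down}--\ref{even} now give all translates of $\mathsf D_r$ for $r\ge1$ and of $\mathsf U_r,\mathsf H_r$ for $r\ge2$. Lemma \ref{short} gives all nonzero translates of $\mathsf H_1$ and, since $\mathsf U_1$ is symmetric, of $\mathsf U_1$. Together with their reflections, these are all the proper shapes that do not contain $(0,0)$.

For the last assertion, write $\Lambda(Z)=\C\oplus\Lambda^{>0}(Z)$. Then $\Lambda^{>0}(Z)\oplus\Lambda^{>0}(Z')$ is a direct summand of $\Lambda(Z\times Z')$. It suffices to take a product with one factor for each entry of the list.
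\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
In both parts $(c)\Rightarrow(b)$ is clear, and $(b)\Rightarrow(a)$ follows from Lemma \ref{necessary}.

Given a finite list of shapes satisfying $(i)(a)$, choose $Z\in\Nil$ by Proposition \ref{key}. By Lemma \ref{embed}, the list occurs in $\A(Z)$, and $Z$ is a connected closed submanifold of some $X^N$. This proves $(i)$.

If $S_1,\dots,S_k$ satisfy $(ii)(a)$, then the shapes $S_j-(1,1)$ lie in the first quadrant and do not contain $(0,0)$. Choose $Z\subset X^N$ as above for this shifted list. Its codimension is at least two, so the term $j=1$ is present in \eqref{blowup}. Hence $S_1,\dots,S_k$ occur on $\Bl_ZX^N$ with at least the required multiplicities. This proves $(ii)$.
\end{proof}

\section{Applications of Main Theorem \ref{main}}\label{app}

\begin{proof}[Proof of Corollary \ref{universal}]
The complex $\A(M)$ contains finitely many zigzags. By Lemma \ref{necessary} and connectedness, the only one containing $(0,0)$ is a single dot, and this dot occurs on every connected compact complex manifold. Apply Proposition \ref{key} and Lemma \ref{embed} to the list of the remaining zigzags. The statement on the blow-up then follows from \eqref{blowup}.
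\end{proof}

\begin{proof}[Proof of Corollary \ref{bidegree}]
By Lemma \ref{detect}$(iv)$, the $\ddb$-lemma fails in bidegree $(p,q)$ exactly when $(p,q)$ is a vertex of higher total degree in some proper zigzag.

A shape satisfying condition $(ii)(a)$ of Main Theorem \ref{main} avoids the axes and has all its vertices in total degree at least three. Its vertices of higher degree thus satisfy $pq\ne0$ and $p+q\ge4$. Conversely, suppose that $pq\ne0$ and $p+q\ge4$. By symmetry we may assume $p\ge2$. Then the shape $\{(p-1,q),(p,q)\}$ satisfies $(ii)(a)$. This proves the first assertion.

In the same way, $(p,q)$ is a vertex of higher degree in a proper shape not containing $(0,0)$ if and only if $p+q\ge2$. The second assertion follows from Main Theorem \ref{main}$(i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frolicher}]
By Lemma \ref{detect}$(i)$, the differential is nonzero exactly when $\mathsf H_r+(p,q-r+1)$ occurs. The smallest first coordinate on this shape is $p$, and the smallest second coordinate is $q-r+1$. So it lies strictly inside the quadrant if and only if $p\ge1$ and $q\ge r$. In that case its lower total degree is $p+q\ge2$, and it contains $(1,1)$ if and only if $(p,q)=(1,1)$. Now apply Main Theorem \ref{main}$(ii)$.
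\end{proof}

\section{Further examples}\label{examples}

\subsection{Examples in low dimensions}
The fourfolds of Proposition \ref{fourfolds} give simply connected examples in the first dimensions not covered by the invariance theorems of \cite{RYY,YY}.

\begin{ex}
The Iwasawa manifold $Y_1\times\{0\}$ has codimension two in the $\ddb$-fivefold $X_1\times\PP^1$. On the blow-up along it, $d_1:E_1^{2,1}\to E_1^{3,1}$ is nonzero, by the proof of Lemma \ref{short} and \eqref{blowup}. So the bimeromorphic invariance of degeneration at $E_1$, proved in \cite{RYY} up to dimension four, fails in dimension five.
\end{ex}

\begin{ex}
The equation $a=b$ defines a copy of the Kodaira surface $T$ in $Y_2\subset X_2$. Since $b_1(T)=3$, the fourfold $\Bl_TX_2$ has odd third Betti number. This is another instance of the phenomenon found by Liu--Rao \cite{LR}.
\end{ex}

\subsection{Proof of Theorem \ref{hopf}}
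Let $V$ be a complex vector space of dimension $n\ge2$, and let $A\in\mathrm{GL}(V)$ have all eigenvalues of modulus less than one. Put
$$\U=\{[v:w]\in\PP(V\oplus V):v\ne0,\ w\ne0\},\qquad\gamma[v:w]=[Av:A^{-1}w],\qquad\iota[v:w]=[w:v].$$
Choose a norm for which $\|A\|<1$. The function $\log(|v|/|w|)$ is proper on $\U$, and $\gamma$ decreases it by an amount bounded between two positive constants. Hence $Y=\U/\langle\gamma\rangle$ is a compact complex manifold. Since $\iota\gamma\iota=\gamma^{-1}$, the involution $\iota$ descends to $Y$. For $n=2$ and $A$ a real scalar, $Y$ is the classical twistor space of a Hopf surface.

\begin{prop}\label{diagonal}
One has $H^{p,q}_{\dbar}(Y)^\iota=0$ for $p\ne q$.
\end{prop}

\begin{proof}
The action $t\cdot[v:w]=[tv:w]$ makes $\U$ a principal $\C^*$-bundle over $B=\PP(V)\times\PP(V)$. Its generating vector field $\xi$ is preserved by $\gamma$ and reversed by $\iota$. A subscript $k\in\Z$ denotes the part on which the unit circle acts by $t^k$. The finite-dimensional space $H^{p,q}_{\dbar}(Y)$ is the direct sum of these parts. A circle-invariant partition of unity gives exact sequences of complexes
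\begin{equation}\label{wang}
0\longrightarrow\A^{p,\bullet}(Y)_k\longrightarrow\A^{p,\bullet}(\U)_k\xrightarrow{\ \gamma^*-1\ }\A^{p,\bullet}(\U)_k\longrightarrow0.
\end{equation}
Let $H_k^{p,q}$ be the $q$-th cohomology of $\A^{p,\bullet}(\U)_k$. The preimage in $\U$ of a ball in $B$ is Stein. Hence $H_k^{p,q}=H^q(B,\mathcal F^p_k)$, where $\mathcal F_k^p$ is the $k$-th part of the direct image of $\Omega^p_\U$. Contraction with $\xi$ gives a $\gamma$-equivariant exact sequence
\begin{equation}\label{gysin}
0\longrightarrow\Omega_B^p(k,-k)\longrightarrow\mathcal F_k^p\longrightarrow\Omega_B^{p-1}(k,-k)\longrightarrow0.
\end{equation}

Suppose $k>0$. By Bott's formula, the cohomology of $\Omega^a_{\PP(V)}(k)$ lies in degree zero and is a subrepresentation of $\bigwedge^aV^*\otimes\mathrm{Sym}^{k-a}V^*$. By Serre duality, the cohomology of $\Omega^b_{\PP(V)}(-k)$ is dual to a space of this kind. The map $\gamma$ acts by $A$ on the first factor of $B$ and by $A^{-1}$ on the second. So all eigenvalues of $\gamma^*$ on $H^\bullet(B,\Omega_B^\bullet(k,-k))$ have modulus less than one. For $k<0$ they have modulus greater than one. In both cases $\gamma^*-1$ is invertible on $H_k^{p,q}$ by \eqref{gysin}, and \eqref{wang} gives $H^{p,q}_{\dbar}(Y)_k=0$.

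For $k=0$, the connecting map of \eqref{gysin} is the product with the Atiyah class of $\U\to B$. This is a nonzero multiple of $x-y$ in $H^\bullet(B,\C)=\C[x,y]/(x^n,y^n)$. The cokernel of this map has the basis $x^p$, $0\le p\le n-1$. Its kernel has the basis $\sum_{a+b=j}x^ay^b$, $n-1\le j\le2n-2$. The involution exchanges $x$ and $y$, so it acts trivially on both spaces. Since it reverses $\xi$, the nonzero groups $H_0^{p,q}$ are
\begin{align*}
H_0^{p,p}&\cong\C\quad(0\le p\le n-1),&&\text{on which }\iota^*=1,\\
H_0^{p,p-1}&\cong\C\quad(n\le p\le2n-1),&&\text{on which }\iota^*=-1.
\end{align*}
The map $\gamma^*$ is the identity on all of them. Thus \eqref{wang} gives exact sequences
$$0\longrightarrow H_0^{p,q-1}\xrightarrow{\ \delta\ }H^{p,q}_{\dbar}(Y)\longrightarrow H_0^{p,q}\longrightarrow0.$$
The map on the right commutes with $\iota^*$. The identity $(\gamma^*-1)\iota^*=-\iota^*(\gamma^*)^{-1}(\gamma^*-1)$ shows that $\delta$ anticommutes with $\iota^*$. So the invariant classes are those mapping onto $H_0^{p,p}$ for $p\le n-1$, and those in $\delta(H_0^{p,p-1})$ for $p\ge n$. All of them have bidegree $(p,p)$.
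\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
Each endpoint of a proper zigzag carries a class in $\dbar$- or $\partial$-cohomology. The two endpoints are distinct and their total degrees differ by at most one, so they cannot both lie on the diagonal. By Proposition \ref{diagonal} and conjugation, $\A(Y)^\iota$ therefore contains no proper zigzag. Hence $K(Y)^\iota=0$.

The fixed locus of $\gamma^j\iota$ in $\U$ consists of the two linear spaces $w=\pm A^{-j}v$. So the components of the fixed locus $R$ of $\iota$ in $Y$ are copies of $\PP^{n-1}$. By Lemma \ref{kummer} and its proof,
$$\widehat Y=(\Bl_RY)/\langle\iota\rangle$$
is a $\ddb$-manifold. The domain $\U$ is simply connected, and $\langle\gamma,\iota\rangle$ is generated by $\iota$ and $\gamma\iota$, which have fixed points. So $\widehat Y$ is simply connected by Armstrong's theorem and Lemma \ref{kummer}. For $p\ne q$, the pullback $H^{p,q}_{\dbar}(Y)\to H^{p,q}_{\dbar}(\Bl_RY)$ is an isomorphism by the blow-up formula of \cite{RYY}. Hence $H^{p,q}_{\dbar}(\widehat Y)$ injects into $H^{p,q}_{\dbar}(Y)^\iota=0$.

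Now let $(W\setminus\{0\})/\langle C\rangle$ be a linear Hopf manifold. Choose a real number $a<1$ greater than the spectral radius of $C$, and take
$$V=W\oplus\C e,\qquad A|_W=a^{-1}C,\qquad Ae=ae.$$
The set $\{[w:e]:w\in W\setminus\{0\}\}$ is a closed submanifold of $\U$, and $\gamma[w:e]=[Cw:e]$. Its image in $Y$ is therefore the given Hopf manifold. This image is disjoint from its translate under $\iota$, because $e\notin W$. So it embeds in $(Y\setminus R)/\langle\iota\rangle\subset\widehat Y$.

The last assertion follows from the theorem of Ornea--Verbitsky \cite{OV}: a compact locally conformally K\"ahler manifold with potential of dimension at least three embeds holomorphically in a linear Hopf manifold.
\end{proof}

\end{document}
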